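\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Real}{\mathsf{Real}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\poly}{poly}

\title{Safe Bidding for Heterogeneous Goods:\\ The Price of Efficient Learning Is $\Theta(\log\log M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
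\maketitle

\begin{abstract}
A value-maximizing buyer bids repeatedly in simultaneous uniform price auctions for several goods, with $M$ units in total. Its valuation is subadditive and is accessed through demand and value queries. Its bids must be \emph{safe}: whatever the competitors do, it never pays more than the value it receives. We determine, up to a constant factor, how much value an efficient learner can guarantee relative to buying the best fixed bundle at market prices.

We give a polynomial-time safe algorithm that loses a factor $O(\log\log M)$ against this benchmark, with prices scaled by a constant and additive regret $O(M\sqrt T)$. It submits one bid-quantity pair per good, observes only its own allocation, and tolerates an adaptive adversary. If all buyers use it, the market attains an $\Omega(1/\log\log M)$ fraction of the optimal welfare.

Our main result is a matching unconditional lower bound. For every fixed $\epsilon>0$, a learner with full feedback and $2^{M^{1-\epsilon}}$ queries can be held, for $2^{M^{1-\epsilon}}$ rounds, to an $O(1/\log\log M)$ fraction of the value of all goods. On the same instance, the competing bids are almost zero in total and one fixed safe bid obtains half of that value. Both bounds extend to quasilinear buyers. In particular, the efficient no-envy learning of Daskalakis and Syrgkanis cannot be extended from XOS to subadditive valuations with any constant factor.
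\end{abstract}

\section{Introduction}

Buyers of emission permits, government bonds or advertising slots rarely face a single auction. Different vintages, maturities and audiences are sold side by side, and they are partial substitutes. A buyer must bid in each auction without knowing what it will win in the others. If it also has a return-on-investment (RoI) target, every combination of wins must be worth its cost.

\citet{GS25} call a bid \emph{safe} if it meets the RoI constraint against all competing bids. For a single good with decreasing marginal values, they characterize the safe bids and learn the best one in polynomial time. They leave open the case of heterogeneous items, and they ask what happens to the market when everyone bids safely. We study both questions for subadditive valuations, the standard general model of goods without complements.

The obstacle is computational. Good safe bids exist: a buyer who imitates its competitors wins half the value of a cheap bundle \citep{FFGL13}. But there are exponentially many bids, and the buyer can inspect its valuation only through queries. For the smaller class of XOS valuations, \citet{DS16} overcome this obstacle by competing with the best fixed \emph{bundle} at market prices, a goal they call no-envy learning. We show that for subadditive valuations this goal can be met efficiently within a factor $\Theta(\log\log M)$, and no better.

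\subsection{Our Contributions}

\textbf{Safe Strategies and Benchmarks (Section~\ref{sec:safe}).} A demand query certifies a safe bid with one bid-quantity pair per good. The two single-good benchmarks, the best fixed safe strategy and the best fixed RoI-feasible strategy, both become inapproximable within $M^{1-\epsilon}$ when goods differ (Proposition~\ref{prop:bench}). We therefore use the bundle benchmark.

\textbf{An Efficient Safe Learner (Section~\ref{sec:learn}).} Let $L=\lceil\log_2\log_2M\rceil$. For every bundle $y$, our algorithm obtains expected value per round at least
\[
\frac{\text{value of }y-48\cdot\text{average market price of }y}{2L}-\frac{4M}{\sqrt T}
\]
under bandit feedback and against an adaptive adversary (Theorem~\ref{thm:upper}).

\textbf{A Matching Lower Bound (Section~\ref{sec:lower}).} No learner with $2^{M^{1-\epsilon}}$ queries improves the factor $2L$ by more than a constant (Theorem~\ref{thm:lower}). This holds with exact demand queries, full feedback and an oblivious adversary. It still holds if the RoI constraint is only enforced over the whole horizon.

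The usual way to fool a demand oracle is to hide a \emph{decrease} in value, since the oracle does not report bundles that have become worse. Here we also have to hide increases. If bidding yesterday's prices loses today, then by subadditivity bidding today's prices would have won yesterday. So the valuation must favor certain bundles that depend on future prices, and a demand oracle is designed to find favored bundles. We perturb the valuation by a bounded amount so that each such bundle is beaten by a decoy that depends only on the past.

\textbf{Extensions (Section~\ref{sec:ext}).} If every buyer has our individual guarantee and does not overbid, average welfare approaches at least $\OPT/(2L+48)$. No efficient safe learner can ensure a better order, even against one safe rival with zero regret. Our bounds also apply to pay-as-bid auctions and to quasilinear buyers.

\subsection{Managerial Insights}
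\begin{enumerate}
\item One price and one quantity per good suffice for the optimal order of guarantee. Richer bids and disclosure of competing bids improve the worst case by at most a constant factor.
\item Under the last-accepted-bid rule, replacing per-round RoI constraints by a cumulative one does not change this order either.
\item The buyer should randomize between low bids on large quantities and high bids on small quantities. Five such scales suffice for up to $2^{32}$ units.
\end{enumerate}

\subsection{Related Work}

\textbf{Value Maximizers.} Besides \citet{GS25}, see \citet{GS26} for learning in budgeted pay-as-bid auctions of one good. \citet{CB25} and \citet{KST26} bound the welfare of equilibria with financially constrained buyers. \citet{YKK26} give a PPAD-based obstacle to all bidders having no regret at once. Our lower bound concerns one learner and needs no complexity assumption.

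\textbf{Item Bidding.} \citet{BR11} and \citet{FFGL13} bound the price of anarchy for subadditive bidders, the latter by a constant. The closest works to ours ask what efficient bidders can reach. \citet{DS16} show that no-regret learning is hard even for unit-demand bidders, and they give efficient no-envy learners for XOS and coverage valuations. For subadditive bidders, \citet{DK17} obtain an $\Omega(1/\log M)$ fraction of the optimal welfare with best-response dynamics, and show that such dynamics cannot do much better. Their guarantee holds at every step once each bidder has moved, whereas ours is a time average. We know of no earlier sublogarithmic guarantee for efficient no-envy learning with subadditive valuations, and of no superconstant lower bound with demand queries.

\textbf{The Factor $\log\log M$.} Our algorithm borrows the doubly exponential scales and the telescoping argument of the prophet inequality of \citet{DKL20}. We add price floors linking the scales, which turn them into safe sealed bids and supply the loss estimates for bandit learning. Our hard instance uses scales of the same kind. For prophet inequalities, the factor $\log\log M$ was later removed, first existentially \citep{CC23} and then efficiently \citep{MNP26,KMRS26}. A constant factor with demand queries is now also known for budget-feasible procurement \citep{ABL26}. Moreover, a minimax argument gives a randomized bid that wins a constant fraction of a bundle's value against every sufficiently cheap competing bid \citep[see][Lemma~3.1]{LS26}. One might therefore expect an efficient constant factor in our problem too. Theorem~\ref{thm:lower} rules this out.

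\section{Model}\label{sec:model}

\textbf{Preliminaries.} There are $G$ goods. Good $g$ has $K_g$ units, and $M=\sum_gK_g\ge4$. A \emph{bundle} is an integer vector $x$ with $0\le x_g\le K_g$. The buyer's valuation $V$ is monotone, has $V(0)=0$, and is subadditive: $V(x+x')\le V(x)+V(x')$ whenever $x+x'$ is a bundle. Values lie in $[0,1]$. We describe hard instances on a more convenient scale, and dividing values and bids by a common number restores the normalization. We write $\log$ for the logarithm to base 2.

For prices $\lambda\in\mathbb{R}_+^G$, let
\[
u(\lambda)=\max_x\,\{V(x)-\lambda\cdot x\}\ge0,
\]
and call the maximizers \emph{demanded} at $\lambda$. A \emph{demand query} returns a demanded bundle and its value. A \emph{value query} returns $V(x)$ for a given $x$. Our algorithm allows the oracle to break ties arbitrarily, and our query lower bound holds when ties are broken by any fixed order on bundles. A learner is \emph{efficient} if it takes $\poly(M,T)$ steps over $T$ rounds, where a query is one step.

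\subsection{Auction Format and the Buyer's Constraint}

In every round, each good is sold in its own uniform price auction. The $K_g$ highest unit bids win, with ties broken arbitrarily, and each unit costs the $K_g^{th}$ highest bid. Missing bids count as zero. The pair $(\lambda_g,q_g)$ denotes $q_g$ unit bids of $\lambda_g$. As in \citet{GS25}, the RoI target is absorbed into $V$.

\begin{definition}[Safe Strategies]
A strategy is \emph{safe} if, against all competing bids, its total payment is at most the value of the bundle it wins. A learner is safe if it submits only safe strategies.
\end{definition}

When every $K_g=1$, we identify bundles with subsets of $[M]$ and write $b(A)=\sum_{j\in A}b_j$. Each auction is then a first-price auction, and $b$ is safe exactly when $b(A)\le V(A)$ for all $A$.

\subsection{Objective and Performance Metric}

An \emph{adaptive} adversary chooses the competing bids of round $t$ after seeing the earlier rounds. An \emph{oblivious} adversary fixes them all in advance. After each round, the buyer sees all bids under \emph{full information}, and only its own bundle $x^t$ under \emph{bandit feedback}.

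The \emph{market price} $\pi^t_g$ is the mean of the $K_g$ highest competing bids for good $g$ in round $t$.

\begin{definition}[Competitiveness]
A learner is \emph{$(\alpha,C)$-competitive} if there is a constant $c>0$ such that, for every valuation, adversary and bundle $y$,
\[
\E\sum_{t=1}^TV(x^t)\ \ge\ \alpha\,\E\sum_{t=1}^T\big(V(y)-C\,y\cdot\pi^t\big)-\poly(M)\,T^{1-c}.
\]
\end{definition}

For $K_g=1$ and $C=1/\alpha$, the benchmark is the approximate no-envy benchmark of \citet{DS16}. A constant $C$ makes the requirement stronger when $\alpha$ is small.

\section{Safe Strategies for Heterogeneous Goods}\label{sec:safe}

Safety imposes exponentially many inequalities. A known property of subadditive valuations \citep[see][]{Dob07} certifies all of them with one query.

\begin{lemma}\label{lem:safe}
If $q$ is demanded at $\lambda$, then $\lambda\cdot x\le V(x)$ for every bundle $x\le q$. Hence bidding $(\lambda_g,q_g)$ on each good $g$ is safe.
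\end{lemma}
\begin{proof}
The buyer weakly prefers $q$ to $q-x$, so $\lambda\cdot x\le V(q)-V(q-x)\le V(x)$. Winning $x$ costs at most $\lambda\cdot x$.
\end{proof}

The next result, proved in Appendix~\ref{apx:safe}, explains why we compare with bundles.

\begin{proposition}\label{prop:bench}
Let every $K_g=1$.
\begin{itemize}
\item[(a)] There is an instance on which a fixed strategy meets the RoI constraint in every round and obtains $M$ times the value of the best fixed safe strategy.
\item[(b)] Fix $\epsilon,c>0$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no efficient safe learner guarantees an $M^{\epsilon-1}$ fraction of the value of the best fixed safe strategy, up to regret $\poly(M)T^{1-c}$.
\end{itemize}
\end{proposition}

\section{Learning Safe Strategies}\label{sec:learn}

We first convert a vector of target quantities into a randomized safe bid. We then learn the target.

\subsection{Offline Setting}

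Fix a real vector $z$ with $0<z_g\le K_g$. By linear programming duality,
\begin{equation}\label{eq:f}
f(z):=\max\{\E V(q):\E q\le z\}=\min_{\lambda\ge0}\,\{u(\lambda)+z\cdot\lambda\},
\end{equation}
where the maximum is over random bundles $q$. Define
\[
L=\lceil\log\log M\rceil,\qquad \theta_\ell=2^{-(2^\ell+\ell-1)},\qquad \kappa_\ell=\frac{\theta_{\ell+1}}{3\theta_\ell}\qquad(\ell\ge0).
\]
Then $\theta_0=1$, $\theta_L\le1/M$, $\sum_\ell\theta_\ell\le3/2$ and $\theta_\ell/\kappa_\ell=12\cdot2^{-\ell}$.

\textbf{The Price Ladder.} Let $\lambda^L_g$ be the value of a single unit of good $g$. Subadditivity gives $u(\lambda^L)=0$. For $\ell=L-1,\dots,0$, let $\lambda^\ell$ solve
\begin{equation}\label{eq:ladder}
\min\,\{u(\lambda)+\theta_\ell\,z\cdot\lambda:\ \lambda\ge\kappa_\ell\lambda^{\ell+1}\}.
\end{equation}
Lowering a price above $1$ to $1$ leaves $u$ unchanged. So the minimizers in \eqref{eq:f} and \eqref{eq:ladder} lie in $[0,1]^G$.

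Problem \eqref{eq:ladder} is a linear program in $(\lambda,u)$ with a constraint $u+\lambda\cdot q\ge V(q)$ for each bundle $q$, and so is the minimum in \eqref{eq:f}. A demand query is a separation oracle. The ellipsoid method therefore finds an optimal solution and an optimal dual solution of polynomial support, as for the configuration LP \citep{DNS10}. By complementary slackness, the dual solution of \eqref{eq:ladder} is a random bundle $q^\ell$ that is always demanded at $\lambda^\ell$ and satisfies
\begin{equation}\label{eq:cs}
\E q^\ell\le\theta_\ell z,\qquad (\lambda^\ell-\kappa_\ell\lambda^{\ell+1})\cdot(\theta_\ell z-\E q^\ell)=0.
\end{equation}

The \emph{ladder bid} for $z$ draws $\ell$ uniformly from $\{0,\dots,L-1\}$, draws $q^\ell$, and submits $(\lambda_g^\ell,q_g^\ell)$ on each good. It is safe by Lemma~\ref{lem:safe}. After winning $x$, the buyer computes the \emph{loss estimate}
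\begin{equation}\label{eq:c}
c_g=\frac{2L\,\lambda_g^{\ell+1}(q_g^\ell-x_g)}{z_g}\ge0.
\end{equation}

\begin{theorem}\label{thm:offline}
Against any competing bids, with market prices $\pi$, the ladder bid satisfies
\[
\E V(x)\ge\frac{f(z)-z\cdot\E c}{2L},\qquad \E c_g\le48\pi_g,\qquad \E[z_gc_g^2]\le6LK_g.
\]
\end{theorem}

\begin{proof}
We first show, by downward induction, that
\begin{equation}\label{eq:inv}
z\cdot\lambda^\ell\le\frac{3f(z)}{2\theta_\ell}.
\end{equation}
Taking one unit of $g$ with probability $z_g/K_g$ shows that $z_g\lambda_g^L\le K_gf(z)$. So $z\cdot\lambda^L\le Mf(z)$, which gives the case $\ell=L$. For $\ell<L$, equation \eqref{eq:cs} and Lemma~\ref{lem:safe} give
\[
\theta_\ell z\cdot(\lambda^\ell-\kappa_\ell\lambda^{\ell+1})\le\lambda^\ell\cdot\E q^\ell\le\E V(q^\ell)\le f(z).
\]
The induction hypothesis gives $\kappa_\ell z\cdot\lambda^{\ell+1}\le f(z)/(2\theta_\ell)$, and \eqref{eq:inv} follows. At $\ell=0$, these bounds and \eqref{eq:f} yield
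\[
\E V(q^0)=u(\lambda^0)+\lambda^0\cdot\E q^0\ge u(\lambda^0)+z\cdot\lambda^0-\kappa_0z\cdot\lambda^1\ge f(z)/2.
\]

If level $\ell$ is drawn, subadditivity and the definition of $u$ give
\[
V(x)\ge V(q^\ell)-V(q^\ell-x)\ge V(q^\ell)-u(\lambda^{\ell+1})-\frac{z\cdot c}{2L}.
\]
Since $V(q^\ell)\ge u(\lambda^\ell)$ and $u(\lambda^L)=0$, the sum $\sum_{\ell<L}\big(\E V(q^\ell)-u(\lambda^{\ell+1})\big)$ is at least $\E V(q^0)$. Averaging over $\ell$ proves the first claim.

Suppose that $n_g$ of the top $K_g$ competing bids on $g$ are at least $\lambda_g^\ell$. Then $\lambda^\ell_gn_g\le K_g\pi_g$, and
\[
q_g^\ell-x_g\le\max\{0,\,q_g^\ell+n_g-K_g\}\le q_g^\ell n_g/K_g.
\]
The floor in \eqref{eq:ladder} now gives $\lambda_g^{\ell+1}(q_g^\ell-x_g)\le q_g^\ell\pi_g/\kappa_\ell$. By \eqref{eq:cs}, $\E c_g\le2\pi_g\sum_\ell\theta_\ell/\kappa_\ell\le48\pi_g$.

Finally, $\lambda^{\ell+1}_g\le1$ implies both $z_gc_g\le2LK_g$ and $\E c_g\le2\sum_\ell\theta_\ell\le3$. Together these prove the third claim.
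\end{proof}

\subsection{Online Setting}

The estimate \eqref{eq:c} is biased, but in the right direction. It accounts for all the value that the learner loses, and in expectation it never charges the comparator more than $48\pi$. We can therefore use it in exponentiated gradient ascent on $f$, as in semi-bandit learning \citep{ABL14}.

\begin{algorithm}[h]
\caption{Safe Bidding for Heterogeneous Goods (Bandit Feedback)}\label{alg}
\begin{algorithmic}[1]
\State Set $\eta=1/(2\sqrt{LT})$ and $z_g^1=K_g$ for all $g$.
\For{$t=1,\dots,T$}
\State Submit the ladder bid for $z^t$. Observe $x^t$ and compute $c^t$ by \eqref{eq:c}.
\State Compute a minimizer $\nu^t$ in \eqref{eq:f} for $z=z^t$.
\State Let $z_g^{t+1}$ be the point of $[1/T,K_g]$ closest to $z_g^t\exp\big(\eta(\nu_g^t-c_g^t)\big)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} is safe and efficient, uses bandit feedback, and submits one pair per good. Against every adaptive adversary and for every bundle $y$,
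\begin{equation}\label{eq:guarantee}
\E\sum_{t=1}^TV(x^t)\ \ge\ \frac1{2L}\,\E\sum_{t=1}^T\big(V(y)-48\,y\cdot\pi^t\big)-4M\sqrt T.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{apx:learn}.

\section{A Matching Lower Bound}\label{sec:lower}

In this section every $K_g=1$. We write $p^t$ for the competing bids and $b^t$ for the learner's bids.

\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$, let $M$ be sufficiently large, and put $r=\lfloor\frac12\log\log M\rfloor$. Let $T,Q\le2^{M^{1-\epsilon}}$. For every randomized full-information learner that makes at most $Q$ demand and value queries, there are a monotone subadditive valuation $V$ and a fixed sequence $p^1,\dots,p^T$ with the following properties.
\begin{itemize}
\item[(a)] $r\le V([M])\le r+2$, $V(A)\ge1$ for $A\ne\emptyset$, and $p^t([M])\le1/\log M$ for all $t$.
\item[(b)] Some fixed safe strategy obtains total value at least $rT/2$.
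\item[(c)] With probability at least $1-1/M$, in every round $t$,
\[
V\big(\{j:b_j^t\ge p_j^t\}\big)\le4+b^t([M])/r^2.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:tight}
If an efficient learner is $(\alpha,C)$-competitive with $C\le\log M$, and its total payment never exceeds its total value, then
\[
\alpha\le\frac{10+o(1)}{\log\log M}.
\]
Hence, for $48\le C\le\log M$, the best $\alpha$ attainable by an efficient safe learner is $\Theta(1/\log\log M)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $\epsilon=1/4$ and $T=2^{\lfloor\sqrt M\rfloor}$. The learner's losing bids in a round sum to at most $p^t([M])\le1$, and it pays its winning bids. On the event in (c), its total value $Y$ thus satisfies $Y\le4T+(Y+T)/r^2$, so $Y\le5T$. Therefore $\E Y\le(5+o(1))T$. Competitiveness with $y=[M]$ requires $\E Y\ge(\alpha(r-1)-o(1))T$. The last claim follows from Theorem~\ref{thm:upper}.
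\end{proof}

\begin{remark}[Queries Are the Only Obstacle]
The strategy in (b) will have total at most $1$ and entries that are multiples of $1/(2M)$. There are at most $2^{3M}$ such bids, and all are safe by (a). A learner with unlimited queries can run Hedge over them and obtain $rT/2-O(r\sqrt{MT})$ on the same instance.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:lower}}

We draw the instance at random. Steps 1 and 2 build a subadditive function on which any bid chosen from past information fails. Steps 3 and 4 perturb it so that queries reveal only past information. Step 5 concludes.

\medskip
\noindent\textbf{Step 1. The Competing Bids.} Put $D=\lceil\log M\rceil^2$. For \emph{levels} $\ell\in[r]$, let
\[
\delta_\ell=D^{-2^{\ell-1}},\qquad B_\ell=\prod_{i\le\ell}\delta_i^{-1}=D^{2^\ell-1},\qquad B_0=1,
\]
so that $B_{\ell-1}\delta_\ell=1/D$. Also let
\[
B=B_r,\qquad\Gamma=r2^r,\qquad\zeta=\frac1{4\Gamma},\qquad k=\frac{2rB^2}{\zeta^2},\qquad\gamma=\frac1{2k}.
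\]
Since $2^r\le\sqrt{\log M}$, each of $B,\Gamma,1/\zeta,k,1/\gamma$ is $M^{o(1)}$.

We index random sets by \emph{tags}, each of which has a round and a level. Every round $s\in[T]$ has one \emph{real} tag $(s,\ell)$ at each level. Every round $s\in\{0,\dots,T\}$ also has $M^2$ disjoint \emph{blocks} of \emph{decoy} tags, and each block has $k$ tags at each level. For a tag $a$ at level $\ell$, write $\delta_a=\delta_\ell$, and let $R_a\subseteq[M]$ contain each item with probability $\delta_a$. All these choices are independent.

Let $\cF_t$ denote the sets of all tags of rounds at most $t$. Let $\Real_t$ be the collection of real tags of those rounds. The competing bids are
\[
p_j^s=\sum_{\ell=1}^rh_\ell\,\ind{j\in R_{(s,\ell)}},\qquad h_\ell=\frac{r^3B_{\ell-1}}{M}.
\]

A \emph{cell} is a possibly empty set $\sigma$ of tags with distinct levels. For $A\subseteq[M]$, define
\[
\chi_\sigma(j)=\prod_{a\in\sigma}\Big(\frac{\ind{j\in R_a}}{\delta_a}-1\Big),\qquad
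\widehat A(\sigma)=\frac1M\sum_{j\in A}\chi_\sigma(j),
\]
and define the \emph{density} of $A$ in $\sigma$ by
\[
d_\sigma(A)=\min\Big\{1,\ \frac1M\sum_{j\in A}\prod_{a\in\sigma}\frac{\ind{j\in R_a}}{\delta_a}\Big\}
=\min\Big\{1,\ \sum_{\rho\subseteq\sigma}\widehat A(\rho)\Big\}.
\]
We have $|\chi_\sigma|\le B$ and, for any set $J$ of tags,
\begin{equation}\label{eq:fourier}
|d_\sigma(A)-d_{\sigma\cap J}(A)|\le\sum_{\rho\subseteq\sigma,\ \rho\not\subseteq J}|\widehat A(\rho)|.
\end{equation}

An event has \emph{overwhelming probability} if it fails with probability at most $\exp(-M^{1-o(1)})$, where the $o(1)$ term depends only on $M$ and $\epsilon$. The numbers of rounds, queries, cells and sets of at most $k$ tags are all at most $\exp(M^{1-\epsilon+o(1)})$. Union bounds over these objects therefore preserve overwhelming probability. Appendix~\ref{apx:lower} proves the following lemma and Lemma~\ref{lem:valuation}.

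\begin{lemma}\label{lem:conc}
(a) With overwhelming probability, the following event $\cE$ holds: for all distinct cells $\sigma,\sigma'$, we have $|\frac1M\sum_j\chi_\sigma(j)\chi_{\sigma'}(j)|\le\zeta^2/2$.

(b) Let $A$ be determined by $\cF_t$. With overwhelming probability, $|\widehat A(\sigma)|\le\zeta/B$ for every cell $\sigma$ that has a tag of a round after $t$.
\end{lemma}

\medskip
\noindent\textbf{Step 2. A Subadditive Function That Favors Later Rounds.} A \emph{chain} is a cell in which the round is nondecreasing in the level. Let $\tp(\sigma)$ be its highest level, with $\tp(\emptyset)=0$. A chain \emph{covers} $\tau\subseteq[T]$ if it contains a real tag of every round in $\tau$. Define
\begin{equation}\label{eq:F}
F(A)=\min_{\tau\subseteq[T]}\Big\{|\tau|+\max_{\text{chains }\sigma\text{ covering }\tau}\big(r-\tp(\sigma)\big)\,d_\sigma(A)\Big\},
\end{equation}
where an empty maximum is $0$. The function $F$ is monotone and takes values in $[0,r]$. It is also subadditive. Indeed, let $\tau,\tau'$ attain the minimum for $A,A'$. A chain covering $\tau\cup\tau'$ covers both, and each $d_\sigma$ is subadditive. Using $\tau\cup\tau'$ thus gives $F(A\cup A')\le F(A)+F(A')$.

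\medskip
\noindent\textbf{Step 3. The Valuation.} Demand queries to $F$ could expose tags of future rounds. To prevent this, we let each bundle be explained by a short list $J$ of tags, and we charge for every round that the list uses.

Let $F_J$ be defined by \eqref{eq:F} with $d_{\sigma\cap J}(A)$ in place of $d_\sigma(A)$. The only random sets it depends on are those of the tags in $J$. Let $N(J)$ be the number of rounds $s\ge1$ in which $J$ has a tag. For $0\le t\le T$, define
\begin{align*}
\Delta_J^t(A)&=\max\Big(\{\zeta\}\cup\big\{|\widehat A(\rho)|:\ \rho\text{ a cell},\ \rho\subseteq J\cup\Real_t,\ \rho\not\subseteq J\big\}\Big),\\
\Psi_J^t(A)&=F_J(A)-\Gamma\Delta_J^t(A)-\gamma N(J).
\end{align*}
The middle term penalizes a list that omits a real tag correlated with $A$. Set $V^t(\emptyset)=0$ and, for $A\neq\emptyset$,
\[
V^t(A)=2+\max\big\{\Psi_J^t(A'):\ \emptyset\ne A'\subseteq A,\ |J|\le k,\ \text{all tags of $J$ have round}\le t\big\}.
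\]
Then $V^t\le r+2$, and $V^t$ is determined by $\cF_t$. The buyer's valuation is $V=V^T$.

\begin{lemma}\label{lem:valuation}
On $\cE$, we have $F(A)+1\le V(A)\le F(A)+2$ for all $A\ne\emptyset$. Moreover, $V$ is monotone and subadditive, and parts (a) and (b) of Theorem~\ref{thm:lower} hold.
\end{lemma}

The reason is that any one bundle correlates with at most $k$ tags, although there may be exponentially many rounds. So the total charge is bounded, while the charge $\gamma=M^{-o(1)}$ for one round far exceeds the sampling noise.

\medskip
\noindent\textbf{Step 4. Queries Do Not Reveal the Future.} Fix $t<T$. Call a list $J$ with $|J|\le k$ \emph{late} if it has a tag of a round after $t$. Split a late list as $J=P\cup E$, where $P$ holds the tags of rounds at most $t$ and $E$ holds the rest. Let $s\le t$ be the last round of a tag in $P$, with $s=0$ if $P=\emptyset$.

For prices $\lambda$ and a family of sets $X=(X_a)_{a\in E}$, define
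\[
Z_{t,J,\lambda}(X)=\max_{A\ne\emptyset}\big\{F_J(A)-\Gamma\Delta^t_J(A)-\lambda(A)\big\},
\]
\emph{evaluated with $X_a$ in place of $R_a$ for $a\in E$}. Besides $X$, it depends only on the sets of $P\cup\Real_t$. We drop the subscripts when they are clear.

A decoy block of round $s$ is \emph{free} if it is disjoint from $P$. At least $M^2-k$ blocks are free. For each free block, fix a level-preserving injection $\phi$ from $E$ into it. Write $R_\phi=(R_{\phi(a)})_{a\in E}$ and $J_\phi=P\cup\phi(E)$. The list $J_\phi$ is not late.

\begin{lemma}[Moving Tags to the Past]\label{lem:move}
For every free block,
\[
\max_{A\ne\emptyset}\big\{\Psi_{J_\phi}^t(A)-\lambda(A)\big\}\ \ge\ Z(R_\phi)-\gamma N(J)+\gamma.
\]
\end{lemma}

\begin{proof}
Fix $A$, and use a tilde for quantities evaluated with $X=R_\phi$. We have $N(J_\phi)=N(P)\le N(J)-1$. Both $E$ and $\phi(E)$ are disjoint from $P\cup\Real_t$. So renaming tags by $\phi$ is a bijection between the cells in the definitions of $\Delta_J^t$ and $\Delta^t_{J_\phi}$, and $\Delta^t_{J_\phi}(A)=\widetilde\Delta_J^t(A)$. It remains to show that $F_{J_\phi}(A)\ge\widetilde F_J(A)$.

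Fix $\tau\subseteq[T]$, and put $\tau_0=\tau\cap[s]$ and $i=|\tau\setminus\tau_0|$. We show that the term of $\tau$ in $F_{J_\phi}(A)$ is at least the term of $\tau_0$ in $\widetilde F_J(A)$. Let $\sigma$ attain the maximum in the latter. If no chain covers $\tau_0$, or if $r-\tp(\sigma)\le i$, that term is at most $|\tau|$ and we are done. Otherwise, form $\sigma'$ from $\sigma$ as follows.
\begin{enumerate}
\item Keep the tags in $P$ and the real tags of rounds in $\tau_0$.
\item Replace each tag in $E$ by its image under $\phi$, and drop all other tags.
\item Add real tags of the rounds in $\tau\setminus\tau_0$, in increasing order, at levels $\tp(\sigma)+1,\dots,\tp(\sigma)+i$.
\end{enumerate}
The kept tags have rounds at most $s$. Since $\sigma$ is a chain, they lie at lower levels than its tags in $E$. The images of the latter have round $s$, and the added tags have rounds after $s$. So $\sigma'$ is a chain covering $\tau$.

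Furthermore, $\sigma'\cap J_\phi=(\sigma\cap P)\cup\phi(\sigma\cap E)$, so $d_{\sigma'\cap J_\phi}(A)=\widetilde d_{\sigma\cap J}(A)$. Call this number $d$. As $0\le d\le1$ and $\tp(\sigma')\le\tp(\sigma)+i$,
\[
|\tau|+(r-\tp(\sigma'))\,d\ \ge\ |\tau_0|+(r-\tp(\sigma))\,d.\qedhere
\]
\end{proof}

Let $\overline Z$ be the expectation of $Z(X)$ over a fresh family $X$ distributed as $R_E=(R_a)_{a\in E}$, with $\lambda$ and all other sets fixed. Changing the memberships of one item in $X$ changes each density by at most $B/M$ and each $\widehat A(\rho)$ by at most $2B/M$. So it changes $Z$ by at most $3\Gamma B/M$.

The inequality of \citet{McD89} states that a function of $M$ independent variables, each of which can change it by at most $w$, exceeds its mean by $\xi$ with probability at most $\exp(-2\xi^2/(Mw^2))$. Hence, for fixed $\lambda$ and fresh $X$,
\begin{equation}\label{eq:mcd}
\Pr\big[|Z(X)-\overline Z|>\gamma/4\big]\le2\exp\Big(-\frac{\gamma^2M}{72\,\Gamma^2B^2}\Big)=\exp(-M^{1-o(1)}).
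\end{equation}

The learner may know the past decoys and set its query prices against them. The next lemma shows that it cannot spoil all of them.

\begin{lemma}\label{lem:decoy}
With overwhelming probability, for all $t<T$, all late lists $J$ and all $\lambda\in[0,r+3]^M$, some free block satisfies $Z(R_\phi)\ge\overline Z-\gamma/2$.
\end{lemma}

\begin{proof}
Fix $t,J,\lambda$ and condition on the sets of $P\cup\Real_t$. The families $R_\phi$ of the free blocks are then independent fresh copies of $X$. By \eqref{eq:mcd}, they all have $Z(R_\phi)<\overline Z-\gamma/4$ with probability at most $2^{-(M^2-k)}$. Take a union bound over $t$, $J$, and the $\exp(O(M\log M))$ points $\lambda$ of a grid with mesh $\gamma/(8M)$. Rounding any $\lambda$ to this grid changes each of $Z$ and $\overline Z$ by at most $\gamma/8$.
\end{proof}

\begin{lemma}[Simulation]\label{lem:query}
Let $t<T$, and let $\lambda\in[0,r+3]^M$ be determined by $\cF_t$. With overwhelming probability, the demand query at $\lambda$ returns the same bundle and value under $V$ as under $V^t$.
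\end{lemma}

\begin{proof}
Let $U=\max_A\{V^t(A)-\lambda(A)\}$. Given $\cF_t$, the family $R_E$ is fresh for each late list. So by \eqref{eq:mcd} and Lemma~\ref{lem:decoy}, with overwhelming probability every late list has a free block with $Z(R_E)\le Z(R_\phi)+3\gamma/4$. Note that $\Psi_J^T\le\Psi_J^t$ for every $J$. For a late list $J$ and any $A'\ne\emptyset$, Lemma~\ref{lem:move} now gives
\[
2+\Psi_J^T(A')-\lambda(A')\le2+Z(R_E)-\gamma N(J)\le U-\gamma/4.
\]
For $A\neq\emptyset$, the list attaining $V(A)$ is either late or allowed in the definition of $V^t$. Since $\lambda\ge0$, it follows that every bundle $A$ satisfies
\begin{equation}\label{eq:dich}
V(A)-\lambda(A)<U\qquad\text{or}\qquad V(A)\le V^t(A).
\end{equation}

Let $S$ be the bundle returned under $V^t$. We claim that $V(S)\ge V^t(S)$ with overwhelming probability. This is clear if $S=\emptyset$. Otherwise, take the first pair $(A',J)$ attaining $V^t(S)$, which is determined by $\cF_t$. Each cell counted in $\Delta_J^T$ but not in $\Delta^t_J$ has a tag of a round after $t$. Lemma~\ref{lem:conc}(b) and $\Delta^t_J\ge\zeta$ then give $\Delta_J^T(A')=\Delta_J^t(A')$, which proves the claim.

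Thus every bundle $A$ demanded under $V$ has $V(A)-\lambda(A)\ge U$. By \eqref{eq:dich}, $A$ is also demanded under $V^t$, and the maximum utility under $V$ is exactly $U$. Hence $S$ is demanded under $V$, and $V(S)=V^t(S)$. As $S$ is first in the tie-breaking order among the bundles demanded under $V^t$, it is also first among those demanded under $V$.
\end{proof}

\medskip
\noindent\textbf{Step 5. Bids Based on the Past Fail.} We may assume that the learner makes only demand queries, with prices in $[0,r+3]^M$. Indeed, an item priced at $r+3$ or more is never demanded. A value query for $A$ is answered by pricing $A$ at zero and all other items at $r+3$.

Fix the learner's random coins. In an \emph{ideal run}, answer the queries made after bid $s-1$ and before bid $s$ using $V^{s-1}$. If the learner exceeds $Q$ queries or fails to produce a bid in this run, let it stop querying and bid zero from then on. These queries and the bid $b^s$ are determined by $\cF_{s-1}$. By Lemma~\ref{lem:query} and a union bound over at most $TQ$ queries, the actual run equals the ideal run with overwhelming probability.

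Consider round $s$ of the ideal run. Let $W=\{j:b_j^s\ge p_j^s\}$ and $H_\ell=\{j:b_j^s\ge h_\ell\}$, so that $|H_\ell|\le b^s([M])/h_\ell$. With overwhelming probability, the conclusion of Lemma~\ref{lem:conc}(b), with $t=s-1$, holds for every $H_\ell$ in every round $s$.

Let $\sigma$ be a chain covering $\{s\}$, say through the real tag $(s,\ell)$. Let $\sigma^+$ be its part at levels $\ell$ and above. All tags of $\sigma^+$ have round at least $s$, and $W\cap R_{(s,\ell)}\subseteq H_\ell$. Bounding the factors of the lower levels by $B_{\ell-1}$, we obtain
\[
d_\sigma(W)\le B_{\ell-1}\sum_{\rho\subseteq\sigma^+}\widehat{H_\ell}(\rho)
\le B_{\ell-1}\Big(\frac{|H_\ell|}M+\frac{2^r\zeta}B\Big)
\le\frac{b^s([M])}{r^3}+\frac1r.
\]
Taking $\tau=\{s\}$ in \eqref{eq:F} gives $V(W)\le F(W)+2\le4+b^s([M])/r^2$.

So $\cE$ and the event in (c) hold together with probability at least $1-1/M$ over the sets and the coins. By averaging, some outcome of the sets satisfies $\cE$ and makes the event in (c) hold with probability at least $1-1/M$ over the coins. Fix that outcome. Lemma~\ref{lem:valuation} gives the remaining claims. \qed

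\section{Extensions}\label{sec:ext}

\subsection{Market Outcomes}

Suppose that $n$ buyers have subadditive valuations $V_1,\dots,V_n$. Let $\OPT$ be the maximum of $\sum_iV_i(y_i)$ over allocations of the supply.

\begin{theorem}\label{thm:market}
Suppose that every buyer satisfies \eqref{eq:guarantee}, and that its winning bids never sum to more than the value it wins. Both conditions hold for a buyer running Algorithm~\ref{alg}. Then
\[
\frac1T\,\E\sum_{t=1}^T\sum_{i=1}^nV_i(x_i^t)\ \ge\ \frac{\OPT}{2L+48}-\frac{4nM}{\sqrt T}.
\]
Conversely, for every safe learner as in Theorem~\ref{thm:lower}, there is a market with one safe rival in which the following holds with probability at least $1-1/M$. In every round, the rival obtains its maximum possible value, yet welfare is $O(\OPT/\log\log M)$.
\end{theorem}

\begin{proof}
Let $Y$ be the expected total welfare, and let $(y_i)$ be an optimal allocation. The market price $\pi^t_{i,g}$ faced by buyer $i$ is at most the mean of the top $K_g$ bids of all buyers. So $\sum_iy_i\cdot\pi_i^t$ is at most the sum of the winning bids, which is at most the welfare of round $t$. Summing \eqref{eq:guarantee} over the buyers gives $Y\ge(T\cdot\OPT-48Y)/(2L)-4nM\sqrt T$. Rearranging proves the first claim.

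For the converse, take the instance of Theorem~\ref{thm:lower}. Let the rival value every nonempty bundle at $1$ and bid $p^t$, which is safe. The learner has $b^t([M])\le r+2$, so on the event in (c), the set $\{j:b_j^t\ge p_j^t\}$ has value at most $5<r$. This set is therefore not $[M]$, and the rival wins an item. Welfare is at most $6$, while $\OPT\ge r$.
\end{proof}

\subsection{Other Payment Rules and Budgets}

Lemma~\ref{lem:safe} uses only that no unit costs more than its bid. So Theorem~\ref{thm:upper} also holds for pay-as-bid auctions and for the first-rejected-bid rule. Part (c) of Theorem~\ref{thm:lower} does not refer to payments. It applies to pay-as-bid auctions, and it limits the value per round to $5$ in second-price auctions under the no-overbidding condition $b^t([M])\le V([M])$.

A per-round budget $\beta$ can be enforced by running Algorithm~\ref{alg} on the subadditive function $\min\{V,\beta\}$, provided that demand queries to this function are available. Theorem~\ref{thm:market} then bounds liquid welfare.

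\subsection{Quasilinear Buyers}

Say that a quasilinear buyer has \emph{$\alpha$-approximate no-envy} if its expected total utility is at least $\E\sum_t(\alpha V(y)-y\cdot\pi^t)-\poly(M)T^{1-c}$ for some constant $c>0$ and every bundle $y$.

\begin{corollary}\label{cor:ql}
For subadditive valuations, the best $\alpha$ attainable by an efficient learner is $\Theta(1/\log\log M)$. This holds in simultaneous first-price auctions, and in simultaneous second-price auctions without overbidding.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg} but halve every submitted price. The allocations are those of the original algorithm against doubled competing bids. By Lemma~\ref{lem:safe}, utility is at least half of value. So expected total utility is nonnegative and at least $\frac1{4L}\E\sum_t(V(y)-96\,y\cdot\pi^t)-2M\sqrt T$. Scaling this bound by $\min\{1,L/24\}$ gives $\alpha=1/\max\{4L,96\}$.

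Conversely, on the event in Theorem~\ref{thm:lower}(c), utility per round is at most $5$ in both formats. In the first-price case, this is because $b^t([M])$ is at most the payment plus $1$. Taking $y=[M]$ and $T$ as in Corollary~\ref{cor:tight} gives $\alpha r\le5+o(1)$.
\end{proof}

\section{Conclusion and Open Problems}

Safe bidding extends from one good to arbitrary subadditive preferences over many goods. Relative to the best bundle at market prices, an efficient learner loses a factor $\Theta(\log\log M)$. The upper bound needs only the simplest bids and the buyer's own allocation, while the lower bound allows full feedback and nearly exponentially many queries.

Several questions remain. We have not optimized the price multiplier $48$, and we do not know how small it can be for $\alpha=\Omega(1/\log\log M)$. Our hard sequence is tied to the valuation, which leaves open whether an efficient safe learner can achieve a constant factor when competing bids are drawn independently from a fixed distribution. Finally, the lower bound concerns a buyer who cannot rely on its rivals. Buyers who all follow a common protocol could use their bids to communicate and run the $2$-approximation of \citet{Fei09}. It would be interesting to know how little coordination suffices for constant welfare.

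\begin{thebibliography}{99}\small

\bibitem[Anagnostides et~al.(2026)]{ABL26}
I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, G.~Velegkas, and W.~Zheng. From compensation design to budget-feasible mechanisms: A constant approximation for subadditive valuations. arXiv:2608.04337, 2026.

\bibitem[Audibert et~al.(2014)]{ABL14}
J.-Y. Audibert, S.~Bubeck, and G.~Lugosi. Regret in online combinatorial optimization. \emph{Mathematics of Operations Research}, 2014.

\bibitem[Bhawalkar and Roughgarden(2011)]{BR11}
K.~Bhawalkar and T.~Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. In \emph{SODA}, 2011.

\bibitem[Colini-Baldeschi et~al.(2025)]{CB25}
R.~Colini-Baldeschi, S.~Klumper, T.~Kroll, S.~Leonardi, G.~Sch\"afer, and A.~Tsikiridis. Optimal type-dependent liquid welfare guarantees for autobidding agents with budgets. arXiv:2506.20908, 2025.

\bibitem[Correa and Cristi(2023)]{CC23}
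J.~Correa and A.~Cristi. A constant factor prophet inequality for online combinatorial auctions. In \emph{STOC}, 2023.

\bibitem[Daskalakis and Syrgkanis(2016)]{DS16}
C.~Daskalakis and V.~Syrgkanis. Learning in auctions: Regret is hard, envy is easy. In \emph{FOCS}, 2016.

\bibitem[Dobzinski(2007)]{Dob07}
S.~Dobzinski. Two randomized mechanisms for combinatorial auctions. In \emph{APPROX}, 2007.

\bibitem[Dobzinski et~al.(2010)]{DNS10}
S.~Dobzinski, N.~Nisan, and M.~Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. \emph{Mathematics of Operations Research}, 2010.

\bibitem[D\"utting and Kesselheim(2017)]{DK17}
P.~D\"utting and T.~Kesselheim. Best-response dynamics in combinatorial auctions with item bidding. In \emph{SODA}, 2017.

\bibitem[D\"utting et~al.(2020)]{DKL20}
P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{FOCS}, 2020.

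\bibitem[Feige(2009)]{Fei09}
U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM Journal on Computing}, 2009.

\bibitem[Feldman et~al.(2013)]{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.

\bibitem[Golrezaei and Sahoo(2025)]{GS25}
N.~Golrezaei and S.~Sahoo. Learning safe strategies for value maximizing buyers in uniform price auctions. In \emph{ICML}, 2025. Full version: arXiv:2406.03674.

\bibitem[Golrezaei and Sahoo(2026)]{GS26}
N.~Golrezaei and S.~Sahoo. Learning to bid in discriminatory auctions with budget constraints. arXiv:2606.29252, 2026.

\bibitem[Kroll et~al.(2026a)]{KMRS26}
T.~Kroll, C.~MacRury, R.~Reiffenh\"auser, and S.~M. Sundaram. An efficient 1/4-competitive prophet inequality for subadditive combinatorial allocations. arXiv:2612.11643, 2026.

\bibitem[Kroll et~al.(2026b)]{KST26}
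T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532, 2026.

\bibitem[Li and Sun(2026)]{LS26}
B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

\bibitem[MacRury et~al.(2026)]{MNP26}
C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M. Sundaram, and C.~Swamy. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050, 2026.

\bibitem[McDiarmid(1989)]{McD89}
C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem[Yang et~al.(2026)]{YKK26}
Z.~Yang, R.~Kumar, and C.~Kroer. Impossibility of no-regret in multi-agent bidding. arXiv:2610.36666, 2026.

\bibitem[Zuckerman(2007)]{Zuc07}
D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 2007.

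\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:safe}}\label{apx:safe}

\subsection{Proof of Proposition~\ref{prop:bench}}

(a) Let $V(A)=1$ for $A\ne\emptyset$, and let $T=M$. In round $t$, the competing bid is $3/4$ on item $t$ and $2$ on the others. Bidding $1$ on every item yields value $1$ at price $1$ in every round. A safe strategy has total bid at most $1$, so it wins in at most one round.

(b) Given a graph on $[M]$, define
\[
V(A)=\Big(1-\frac1{2M}\Big)|A|+\frac12\,\ind{\text{the subgraph induced by $A$ has an isolated vertex}}.
\]
This function is monotone. It is subadditive because a vertex isolated in a union is isolated in the part containing it. Demand queries take polynomial time. To see this, call an item profitable if its price is below $1-1/(2M)$. Some demanded bundle is either the set of all profitable items, or one item together with its profitable non-neighbors.

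In each round, a uniformly random item has competing bid $1-1/(4M)$ and all others have $2$. Every singleton has the same value $w\in(1,2)$. For a safe $b$, the set $I(b)=\{j:b_j\ge1-1/(4M)\}$ is independent, since an edge has value $2-1/M$. The expected value of $b$ in a round is at most $w|I(b)|/M$. Bidding $1$ on a maximum independent set $I^*$ is safe and has expected value $w|I^*|/M$.

Run a learner with the stated guarantee for a sufficiently large polynomial number of rounds. For a uniformly random round $t$, we get $\E|I(b^t)|\ge M^{\epsilon-1}|I^*|/2$. Polynomially many repetitions then find an independent set of size at least $M^{\epsilon-1}|I^*|/4$ with high probability. But approximating the maximum independent set within $M^{1-\epsilon'}$ is NP-hard for every $\epsilon'>0$ \citep{Zuc07}. \qed

\section{Omitted Proofs from Section~\ref{sec:learn}}\label{apx:learn}

\subsection{Proof of Theorem~\ref{thm:upper}}

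Each round solves $L+1$ linear programs and submits a ladder bid, so only \eqref{eq:guarantee} needs proof. Fix $y$, put $\xi^t=\nu^t-c^t$, and define
\[
\Phi(z)=\sum_g\Big(y_g\ln\frac{y_g}{z_g}-y_g+z_g\Big)\ge0,
\]
with $0\ln0=0$. Then $\Phi(z^1)\le M$.

The $g^{th}$ term of $\Phi$ decreases as $z_g$ moves toward $y_g$. So projecting onto $[1/T,K_g]$ does not increase it if $y_g\ge1$, and increases it by at most $1/T$ if $y_g=0$. Since $\eta\xi_g^t\le1$ and $e^w\le1+w+w^2$ for $w\le1$,
\[
\Phi(z^{t+1})-\Phi(z^t)\le\eta\,(z^t-y)\cdot\xi^t+\eta^2\sum_gz_g^t(\xi_g^t)^2+\frac MT.
\]
Theorem~\ref{thm:offline} applies conditionally on the history and the competing bids of round $t$. As $(\xi_g^t)^2\le1+(c_g^t)^2$, it gives $\E\sum_gz^t_g(\xi_g^t)^2\le7LM$. Summing over $t$,
\[
\E\sum_t(y-z^t)\cdot\xi^t\le\frac{2M}\eta+7\eta LMT\le8M\sqrt{LT}.
\]
By the choice of $\nu^t$, we have $V(y)\le u(\nu^t)+\nu^t\cdot y=f(z^t)+\nu^t\cdot(y-z^t)$. Equivalently,
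\[
f(z^t)-z^t\cdot c^t\ge V(y)-y\cdot c^t-(y-z^t)\cdot\xi^t.
\]
The first two claims of Theorem~\ref{thm:offline} now yield
\[
2L\,\E\sum_tV(x^t)\ge\E\sum_t\big(V(y)-48\,y\cdot\pi^t\big)-8M\sqrt{LT}.
\]
Dividing by $2L$ and using $L\ge1$ proves \eqref{eq:guarantee}. \qed

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{apx:lower}

\subsection{Proof of Lemma~\ref{lem:conc}}

(a) Some tag lies in exactly one of $\sigma$ and $\sigma'$. So the variables $\chi_\sigma(j)\chi_{\sigma'}(j)$ have mean zero. They are independent across $j$ and bounded by $B^2$ in absolute value. Hoeffding's inequality bounds the failure probability for one pair by $2\exp(-M\zeta^4/(8B^4))$.

(b) Given $\cF_t$, the variables $\ind{j\in A}\chi_\sigma(j)$ are independent, have mean zero, and are bounded by $B$ in absolute value. The failure probability for one cell is at most $2\exp(-M\zeta^2/(2B^4))$.

Both bounds are $\exp(-M^{1-o(1)})$, and union bounds finish the proof. \qed

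\subsection{Proof of Lemma~\ref{lem:valuation}}

\textbf{Upper Bound on $V$.} Fix $J$, $A$, $\tau$, and a chain $\sigma$ covering $\tau$. The chain $\sigma'=\sigma\cap(J\cup\Real_T)$ also covers $\tau$. It satisfies $\tp(\sigma')\le\tp(\sigma)$ and $\sigma'\cap J=\sigma\cap J$. By \eqref{eq:fourier},
\[
(r-\tp(\sigma'))\,d_{\sigma'}(A)\ge(r-\tp(\sigma))\,d_{\sigma\cap J}(A)-\Gamma\Delta_J^T(A).
\]
Hence $\Psi_J^T(A)\le F(A)$. As $F$ is monotone, $V(A)\le F(A)+2$.

\textbf{Lower Bound on $V$.} Fix $A\ne\emptyset$, and call a cell $\rho$ \emph{heavy} if $|\widehat A(\rho)|>\zeta$. We bound the number $m$ of heavy cells by the usual near-orthogonality argument. Let $\psi=\sum_{\rho\text{ heavy}}\operatorname{sign}(\widehat A(\rho))\chi_\rho$. By Cauchy--Schwarz and $\cE$,
\[
m^2\zeta^2\le\Big(\frac1M\sum_{j\in A}\psi(j)\Big)^2\le\frac1M\sum_j\psi(j)^2\le mB^2+\frac{m^2\zeta^2}2.
\]
So $m\le2B^2/\zeta^2$, and the union $J$ of the heavy cells has at most $k$ tags. No cell $\rho\not\subseteq J$ is heavy. Thus $\Delta_J^T(A)=\zeta$, and \eqref{eq:fourier} gives $F_J(A)\ge F(A)-\Gamma\zeta$. Therefore
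\[
V(A)\ge2+F(A)-2\Gamma\zeta-\gamma k=F(A)+1.
\]

\textbf{Monotonicity and Subadditivity.} By definition, $V$ is monotone on nonempty sets, and it is positive on them. For nonempty $A$ and $A'$,
\[
V(A\cup A')\le F(A)+F(A')+2\le V(A)+V(A').
\]

\textbf{Part (a).} Taking $\sigma'=\emptyset$ in $\cE$ gives $|\widehat{[M]}(\rho)|\le\zeta^2/2$ for every nonempty cell $\rho$. So $d_\sigma([M])\ge1-1/r$ for every cell $\sigma$. A set $\tau$ of $i\le r$ rounds is covered by a chain on levels $1,\dots,i$, so its term in \eqref{eq:F} is at least $i+(r-i)(1-1/r)\ge r-1$. Larger sets $\tau$ have terms above $r$. Hence $r\le V([M])\le r+2$.

The same bound for one-tag cells gives $|R_a|\le2\delta_aM$. So, for large $M$,
\[
p^s([M])\le\sum_{\ell=1}^r2r^3B_{\ell-1}\delta_\ell=\frac{2r^4}D\le\frac1{\log M}.
\]

\textbf{Part (b).} We use the imitation argument of \citet{FFGL13}. Let $\bar p^s$ round each entry of $p^s$ to the next strictly larger multiple of $1/(2M)$. Its total is at most $1$, so it is safe. In round $t$, it wins at least the set $A_{s,t}=\{j:p_j^s\ge p_j^t\}$. Since $A_{s,t}\cup A_{t,s}=[M]$, subadditivity gives $\sum_{s,t}V(A_{s,t})\ge rT^2/2$. So some $\bar p^s$ obtains total value at least $rT/2$. \qed

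\end{document}
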